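\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{FK}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Db}{\overline D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\title{Hot Spots on Simply Connected Surfaces\\ with Curvature Bounded Above}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a simply connected Riemannian surface of finite area with
curvature at most $\kappa\ge0$, first positive Neumann eigenvalue $\mu$, and
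lowest Dirichlet value $\lambda$. We show that first Neumann eigenfunctions
have no critical points when $2\kappa$ is smaller than both $\lambda$ and
$(\lambda^2+\mu^2)/(\lambda+\mu)$. This covers every surface with
$\kappa|\Omega|\le7\pi/4$, however small $\mu$ is and however rough the
boundary. We also construct simply connected domains in the unit sphere, of
area less than $2\pi$, with an interior hot spot.
\end{abstract}

\section{Introduction and statement of main results}

Throughout, $\Omega$ is a smooth Riemannian surface of finite area $|\Omega|$
that is diffeomorphic to the open unit disk $\D$. Its Gaussian curvature is
$K$. The main examples are simply connected domains in the plane, in the unit
sphere $\Sp$, or in another surface. Put
\[
 \mu=\inf_{\substack{0\ne v\in H^1(\Omega)\\ \int v=0}}
 \frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2},\qquad
 \lambda=\inf_{0\ne v\in H^1_0(\Omega)}
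 \frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2}.
\]
A \emph{first eigenfunction} is a minimizer for $\mu$. If $\Omega$ is a
relatively compact Lipschitz domain, first eigenfunctions exist and are
continuous on $\overline\Omega$ \cite{Nittka}. Such a domain has
\emph{property (HS1)} if every first eigenfunction satisfies
\[
 \min_{\partial\Omega}u<u(x)<\max_{\partial\Omega}u\qquad(x\in\Omega).
\]
This is the strict form of Rauch's hot spots conjecture; see \cite{BB}.
Ba\~nuelos \cite{Banuelos} proved it for all bounded simply connected planar
Lipschitz domains. We prove the stronger conclusion $\nabla u\ne0$, with no
boundary regularity, and we allow positive curvature.

\begin{theorem}[Curvature bounded above]\label{thm:main}
Let $K\le\kappa$ on $\Omega$, where $\kappa\ge0$ is a constant, and let $u$ be
a first eigenfunction. If
\begin{equation}\label{eq:hyp}
 2\kappa<\lambda\qquad\text{and}\qquad
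 2\kappa<\frac{\lambda^2+\mu^2}{\lambda+\mu},
\end{equation}
then $\nabla u(p)\ne0$ for every $p\in\Omega$. In particular, a relatively
compact Lipschitz domain satisfying \eqref{eq:hyp} has property (HS1).
\end{theorem}

The eigenvalue may be multiple, and the Neumann spectrum need not be discrete.
The second condition in \eqref{eq:hyp} can be written in either of the forms
\begin{equation}\label{eq:forms}
 (\lambda-\kappa)^2+(\mu-\kappa)^2>2\kappa^2,\qquad
 \mu(2\kappa-\mu)<\lambda(\lambda-2\kappa).
\end{equation}
The first form leads to criteria in which $\mu$ does not appear.

\begin{corollary}[No condition on $\mu$]\label{cor:area}
Let $K\le\kappa$, with $\kappa\ge0$. First eigenfunctions of $\Omega$ have no
critical points if
\[
 \lambda>(1+\sqrt2)\,\kappa\qquad\text{or}\qquad
 \kappa|\Omega|\le\frac{7\pi}4 .
\]
In particular, every simply connected Lipschitz domain in $\Sp$ of area at
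most $7\pi/4$ has property (HS1).
\end{corollary}

The classical eigenvalue comparisons for surfaces \cite{Bandle} hold up to the
area of a hemisphere. One might therefore expect $2\pi$ to be the correct
constant in Corollary~\ref{cor:area}. This is false.

\begin{theorem}[Failure below the area of a hemisphere]\label{thm:counter}
Let $0<\mu_0<2$ and $\delta>0$. There is a simply connected Lipschitz domain
$\Omega\subset\Sp$, contained in a cap of radius $\pi/2+\delta$, with
\[
 |\Omega|<2\pi,\qquad \lambda>2,\qquad|\mu-\mu_0|<\delta,
\]
and with a first eigenfunction $u$ such that
$\max_{\partial\Omega}u<\max_{\overline\Omega}u$.
\end{theorem}

Hence the second condition in \eqref{eq:hyp} cannot be omitted. Letting
$\mu_0\downarrow0$ shows that its factor $2$ cannot be lowered. Moreover, for
$\kappa=1$ and each $A<2\pi$, Lemma~\ref{lem:caps} and the second form in
\eqref{eq:forms} cover all surfaces of area at most $A$ for which $\mu\ge2$ or
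$\mu$ is close enough to $0$ or $2$. So $2\pi$ is the exact area threshold in
the limits $\mu\downarrow0$ and $\mu\uparrow2$, and it is too large in between.

We do not determine the best area constant valid for all $\mu$. It lies in
$[7\pi/4,2\pi)$. Nor do we decide whether every simply connected Lipschitz
domain contained in a hemisphere has property (HS1). Our results give (HS1)
inside caps of radius $\arccos(1/8)\approx82.8^\circ$, and counterexamples
inside every cap of radius greater than $90^\circ$.

In the plane, the conjecture fails for domains with holes \cite{BW}.
OpenAI \cite{OpenAI} excluded interior critical points on smooth simply
connected domains, and the theorem of Ba\~nuelos is deduced from that result.
Li \cite{Li} excluded interior critical points on simply connected H\"older
domains.

On surfaces some curvature hypothesis is necessary: Freitas \cite{Freitas}
found positively curved disks with an interior hot spot. The work closest to
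ours is that of Deng, Jiang, Yang, and Zou \cite{DJYZ}. They excluded critical
points on bounded simply connected Lipschitz domains in the Euclidean and
hyperbolic planes. They did the same in $\Sp$, provided that
$\overline\Omega$ lies in an open hemisphere \emph{and} $\mu>2$. Deng, Jiang,
and Yang \cite{DJY} then treated Lipschitz domains in surfaces with $K\le0$.
Theorem~\ref{thm:main} contains all of these positive results, and its proof
does not use them. Its main new range is $0<\mu<2\kappa$. Every open subset of
the sphere, however small, contains simply connected domains in this range,
such as dumbbells with narrow necks.

Several ingredients come from earlier papers. The divergence--curl form was
introduced into the problem by Rohleder \cite{Rohleder}. Testing it with
boundary multiples of the gradient is the strategy of \cite{OpenAI}. The use of
the two multipliers $\cos\vartheta$ and $\sin\vartheta$ is due to \cite{DJYZ},
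and Lemma~\ref{lem:identity} is a version of their inequality for a bundle with
a connection. The passage to the limit through concentric disks follows the
plan of \cite{DJY}. What reaches small values of $\mu$ is an auxiliary scalar
field, which lowers the curvature seen by the gradient at a cost controlled by
$\lambda$.

\paragraph{Outline of the proof of Theorem~\ref{thm:main}.}
Suppose that $\nabla u(p)=0$.

\emph{Step 1. Keep some positivity in reserve.}
On vector fields tangent to the boundary, the form
$\|\dv X\|^2+\alpha\|\curl X\|^2-\mu\|X\|^2$ is nonnegative as soon as
$\alpha\ge\mu/\lambda$. We shall use it with $\alpha<1$.

\emph{Step 2. Lower the curvature.}
We regard $(\nabla u,0)$ as a section of $T\Omega\oplus\R$, with a connection
whose curvature is governed by $K-a^2$ instead of $K$. If $2a^2>2\kappa-\mu$,
the zero at $p$ yields two comparison sections of smaller total energy.
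Eliminating their scalar components replaces the coefficient $1$ of the curl by
$\alpha=(\lambda-2a^2)/(\lambda+2a^2)$.

\emph{Conclusion.}
Condition \eqref{eq:hyp} is what is needed to choose $a$ so that both steps
apply. The resulting equalities force $u$ to be constant.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the eigenvalue estimates and carries out
Step~1. Section~\ref{sec:fields} constructs the comparison fields.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:area}. Section~\ref{sec:examples} proves
Theorem~\ref{thm:counter}.

\subsection{Notation and conventions}
The space $H^1(\Omega)$ consists of the $L^2$ functions with $L^2$ gradient,
and $H_0^1(\Omega)$ is the closure of $C_c^\infty(\Omega)$. Unmarked norms are
$L^2$ norms. We write $\mu(G)$ and $\lambda(G)$ when the domain is not
$\Omega$. A first eigenfunction is smooth and nonconstant. Its existence
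implies $\mu>0$, and
\begin{equation}\label{eq:weak}
 \int_\Omega\ip{\nabla u}{\nabla v}=\mu\int_\Omega uv\qquad(v\in H^1(\Omega)).
\end{equation}
Rotation by $\pi/2$ is denoted by $J$, and $\curl X=-\dv JX$. In a conformal
coordinate we write $z=x_1+ix_2=|z|e^{i\vartheta}$ and denote the metric by
$\rho|dz|^2$. The letters $c,C$ denote positive constants.

\section{Spectral preliminaries and the divergence--curl form}
\label{sec:prelim}

The inequalities \eqref{eq:hyp} persist when $\kappa$ is increased slightly, so
we may assume $\kappa>0$. We use the Faber--Krahn inequality for surfaces,
which rests on Bol's isoperimetric inequality.

\begin{FK}[\cite{Bandle,BdC}]
Let $G$ be a smooth compact Riemannian disk with $K\le\kappa$, $\kappa>0$, and
$\kappa|G|<4\pi$. Then $\lambda(G)$ is at least the first Dirichlet eigenvalue
of the cap of area $|G|$ in the sphere of curvature $\kappa$.
\end{FK}

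Exhausting $\Omega$ by smooth disks gives the same statement for $\Omega$.

\begin{lemma}[Dirichlet bounds]\label{lem:caps}
Let $K\le\kappa$, with $\kappa>0$. If $\kappa|\Omega|<2\pi$, then
$\lambda|\Omega|>4\pi$. If $\kappa|\Omega|\le7\pi/4$, then
$\lambda>2.42\,\kappa$.
\end{lemma}

\begin{proof}
Scale so that $\kappa=1$. By Theorem~A we may take $\Omega$ to be a cap
$\{\cos t>b\}$, where $t$ is the distance from the center, $0<b<1$, and
$|\Omega|=2\pi(1-b)$. The function $y=\cos t-b$ vanishes on the boundary and
satisfies $-\Delta y=2\cos t\ge2y/(1-b)$, strictly except at the center.
Integrating against the positive Dirichlet eigenfunction gives
$\lambda>2/(1-b)=4\pi/|\Omega|$.

For the second assertion it suffices to take $b=1/8$, so that
$s=\sin^2(t/2)\le7/16$. The regular radial solution of $-\Delta y=\Lambda y$ is
\begin{equation}\label{eq:series}
 y=\sum_{n\ge0}b_ns^n,\qquad b_0=1,\qquad
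 b_{n+1}=\frac{n(n+1)-\Lambda}{(n+1)^2}\,b_n .
\end{equation}
For $\Lambda=2.42$ all $b_n$ with $n\ge2$ are positive, and
\[
 y\ge1-2.42s+0.254s^2+0.101s^3+0.06s^4 .
\]
This polynomial decreases on $[0,1]$ and exceeds $0.0005$ at $s=7/16$. Thus
$y>0$ on the closed cap, which implies $\lambda>2.42$.
\end{proof}

The next lemma uses Hersch's test functions \cite{Hersch}.

\begin{lemma}[Comparison of $\mu$ and $\lambda$]\label{lem:gap}
If $K\le\kappa$ and $\lambda>2\kappa>0$, then $\Omega$ is conformally
equivalent to $\D$, and $\mu<\lambda$.
\end{lemma}

\begin{proof}
If $\Omega$ were conformally $\C$, logarithmic cutoffs would give $\lambda=0$.
So we identify $\Omega$ with $\D$. Put
\[
 y_1+iy_2=\frac{2z}{1+|z|^2},\qquad y_3=\frac{1-|z|^2}{1+|z|^2}.
\]
Replace $z$ by $(z+w)/(1+\bar wz)$, $w\in\D$. The average of $y_1+iy_2$ over
$\Omega$ is then a continuous function of $w$, and it extends continuously to
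the identity on $\partial\D$. We may therefore choose $w$ so that the average is
zero. Each $y_k$ has Dirichlet integral $4\pi/3$, and $y_3\in H^1_0(\Omega)$.
If $\mu\ge\lambda$, we obtain
\[
 \lambda|\Omega|=\lambda\sum_k\|y_k\|^2\le\sum_k\|\nabla y_k\|^2=4\pi .
\]
But $\lambda|\Omega|>4\pi$. This is immediate if $\kappa|\Omega|\ge2\pi$, and
it is Lemma~\ref{lem:caps} otherwise.
\end{proof}

From here to the end of the proof of Theorem~\ref{thm:main}, we assume its
hypotheses. Since $0<\mu<\lambda$ and
$(\lambda^2+\mu^2)/(\lambda+\mu)=\mu+\lambda(\lambda-\mu)/(\lambda+\mu)$, we
can fix $a>0$ with
\begin{equation}\label{eq:a}
 2\kappa-\mu<2a^2<\frac{\lambda(\lambda-\mu)}{\lambda+\mu}.
\end{equation}
The upper bound says that
\begin{equation}\label{eq:alpha}
 \alpha:=\frac{\lambda-2a^2}{\lambda+2a^2}\in\Bigl(\frac\mu\lambda,1\Bigr).
\end{equation}
For a vector field $X$ and $G\subset\Omega$, set
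\[
 Q_G(X)=\int_G\bigl((\dv X)^2+\alpha(\curl X)^2-\mu|X|^2\bigr),\qquad
 \|X\|_*^2=\|X\|^2+\|\dv X\|^2+\|\curl X\|^2,
\]
and $Q=Q_\Omega$. Let $\mathcal X$ be the space of fields with
$\|X\|_*<\infty$ that are tangent to the boundary in the weak sense:
\begin{equation}\label{eq:tangent}
 \int_\Omega\ip X{\nabla v}=-\int_\Omega v\,\dv X\qquad(v\in H^1(\Omega)).
\end{equation}
By \eqref{eq:weak}, $\nabla u\in\mathcal X$ and $Q(\nabla u)=0$.

\begin{lemma}[Positivity and coercivity]\label{lem:hodge}
There is $c>0$ such that $Q(X)\ge c\|\curl X\|^2$ for all $X\in\mathcal X$, and
$Q(W)\ge c\|W\|_*^2$ for all compactly supported $H^1$ fields $W$.
\end{lemma}

\begin{proof}
The subspaces $\nabla H^1(\Omega)$ and $J\nabla H_0^1(\Omega)$ of $L^2$ are
orthogonal, and they are closed because $\mu,\lambda>0$. A field $R$ orthogonal
to both has zero curl, so $R=\nabla k$ with $k\in H^1_{\rm loc}$. The
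truncations of $k$ belong to $H^1(\Omega)$, since the area is finite. Hence
$\int_{|k|<N}|R|^2=0$ for all $N$, and $R=0$.

Write $X=\nabla v+J\nabla w$, with $\int v=0$ and $w\in H_0^1$. Then
$\|\nabla v\|^2=-\int v\dv X$ and $\|\nabla w\|^2=-\int w\curl X$. The
definitions of $\mu$ and $\lambda$ give
\begin{equation}\label{eq:hodge}
 \|X\|^2\le\mu^{-1}\|\dv X\|^2+\lambda^{-1}\|\curl X\|^2 .
\end{equation}
Thus $Q(X)\ge(\alpha-\mu/\lambda)\|\curl X\|^2$. If $W$ has compact support,
both $W$ and $JW$ lie in $\mathcal X$. Applying \eqref{eq:hodge} to $JW$ yields
\[
 Q(W)\ge(1-\mu/\lambda)\|\dv W\|^2-(1-\alpha)\|\curl W\|^2 .
\]
So $Q(W)$ controls $\|\curl W\|^2$, then $\|\dv W\|^2$, and then $\|W\|^2$ by
\eqref{eq:hodge}.
\end{proof}

\section{Comparison fields}\label{sec:fields}

\subsection{A two-multiplier inequality on the disk}

In this subsection integrals are Euclidean. On $\overline\D$ let
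$\nabla_j=\partial_j+A_j$, $j=1,2$, where the $A_j$ are smooth real
skew-symmetric $n\times n$ matrices. Let $V$ be a smooth real symmetric matrix.
On $\C^n$ we use the bilinear product $(\cdot,\cdot)$ and the Hermitian product
$\ip YZ=(Y,\overline Z)$. Put
\[
 E(Y)=\int_\D\bigl(|\nabla_1Y|^2+|\nabla_2Y|^2-\ip{VY}Y\bigr),\qquad
 M=V-i[\nabla_1,\nabla_2].
\]
The matrix $M$ is Hermitian. With $D=\frac12(\nabla_1-i\nabla_2)$ and
$\Db=\frac12(\nabla_1+i\nabla_2)$, we have
$\nabla_1^2+\nabla_2^2+V=4D\Db+M$.

\begin{lemma}[Two multipliers]\label{lem:identity}
Let $Z\in C^\infty(\overline\D;\R^n)$ satisfy $(4D\Db+M)Z=0$ and $Z(0)=0$.
There is $Y\in H^2(\D;\C^n)\cap C^1(\overline\D;\C^n)$, equal to
$e^{i\vartheta}Z$ on $\partial\D$, such that
\[
 E(Y)\le E(Z)-\int_\D\ip{MW}W,\qquad W=Y-Z/\bar z .
\]
\end{lemma}

\begin{proof}
For $f\in H_0^1(\D)$ and $t>0$, integration by parts gives the Carleman
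estimate $\|e^{t|z|^2}\partial_{\bar z}f\|^2\ge2t\|e^{t|z|^2}f\|^2$. Since
$\Db-\partial_{\bar z}$ is bounded, taking $t$ large shows that
$\|f\|\le C\|\Db f\|$. Hence $\|\Db f\|^2$ is coercive on $H_0^1(\D;\C^n)$, and
we can solve
\begin{equation}\label{eq:Y}
 4D\Db Y=-MZ/\bar z\ \text{ in }\D,\qquad Y=zZ\ \text{ on }\partial\D .
\end{equation}
The right side is bounded because $Z(0)=0$. Thus $Y\in W^{2,p}$ for all
$p<\infty$, and $Y$ is smooth on $\overline\D\setminus\{0\}$. The function $W$
is bounded and vanishes on $\partial\D$. Define
\[
 \xi=\bar z\,\Db Z-\bar z^2\,\Db Y,\qquad S=Z-\xi .
\]
Away from the origin,
\begin{equation}\label{eq:xi}
 D\xi=0,\qquad \Db W=\frac S{\bar z^2},\qquad
 \Db Y=\frac{\bar z\,\Db Z-\xi}{\bar z^2}.
\end{equation}
With $e=\partial_zZ(0)$, we have $\xi=\bar e\bar z+O(|z|^2)$ and
$S=ez+O(|z|^2)$. In particular, the scalar function $(\xi,\xi)$ is
antiholomorphic and vanishes at $0$. It therefore has mean zero on every circle
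about $0$. Put
\[
 h(r)=\int_0^{2\pi}(S,S)(re^{i\vartheta})\,d\vartheta .
\]
Then $h(r)=O(r^3)$ and $h(1)=\int_{\partial\D}\bigl(|Z|^2-2(Z,\xi)\bigr)$.

On $\partial\D$ we have $\nabla_r=2\bar z\Db-i\nabla_\vartheta$. Together with
\eqref{eq:xi} and $Y=zZ$, this gives $\nabla_rY=z(\nabla_rZ+Z-2\xi)$. Hence
$\int_{\partial\D}\ip{\nabla_rY}Y=E(Z)+h(1)$. By \eqref{eq:Y},
$(4D\Db+M)Y=MW$. Green's formula now yields
\begin{align}
 E(Y)&=E(Z)+h(1)-\int_\D\ip{MW}W-\int_\D\ip W{MZ/\bar z}\notag\\
 &=E(Z)+h(1)-\int_\D\ip{MW}W-4\int_\D\ip{\Db W}{\Db Y}.\label{eq:EY}
\end{align}
In the second line we used \eqref{eq:Y} and integrated by parts. The origin
contributes nothing, because $W$ and $\Db Y$ are bounded.

Since $Z$ is real and $DZ=DS$, \eqref{eq:xi} gives
\[
 |z|^4\ip{\Db W}{\Db Y}=(S,zDZ-\bar\xi)
 =\tfrac12z\partial_z(S,S)-(S,\bar\xi).
\]
Integrate over $\varepsilon<|z|<1$, using
$z\partial_z=\frac12(r\partial_r-i\partial_\vartheta)$ and an integration by
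parts in $r$. We get
\[
 4\int_{|z|>\varepsilon}\ip{\Db W}{\Db Y}
 =h(1)-\frac{h(\varepsilon)}{\varepsilon^2}
 +2\int_{|z|>\varepsilon}\frac{(S,S)-2(S,\bar\xi)}{|z|^4}.
\]
The vector $S-\bar\xi=Z-\xi-\bar\xi$ is real, so the last numerator equals
$|Z-\xi-\bar\xi|^2-(\bar\xi,\bar\xi)$. Its second term has mean zero on
circles. Letting $\varepsilon\downarrow0$ in \eqref{eq:EY} gives the identity
\[
 E(Y)=E(Z)-\int_\D\ip{MW}W-2\int_\D\frac{|Z-\xi-\bar\xi|^2}{|z|^4}.
 \qedhere
\]
\end{proof}

\subsection{Lowering the curvature with a scalar field}

On $T\Omega\oplus\R$ define the metric connection
\[
 \nabla^a_v(X,\psi)=\bigl(\nabla_vX+a\psi Jv,\ d\psi(v)-a\ip X{Jv}\bigr).
\]
For a smooth compact disk $G\subset\Omega$, let
\[
 \mathcal E_G(X,\psi)=\int_G\bigl(|\nabla^a(X,\psi)|^2-(\mu+a^2-K)|X|^2\bigr).
\]

\begin{lemma}[The modified connection]\label{lem:connection}
Let $e_1,e_2=Je_1$ be an orthonormal frame.
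\begin{enumerate}
\item[(i)] The curvature of $\nabla^a$ is
$R^a(e_1,e_2)(X,\psi)=((a^2-K)JX,0)$.
\item[(ii)] The section $Z=(\nabla u,0)$ satisfies
$(\nabla^a)^*\nabla^aZ=(\mu+a^2-K)Z$.
\item[(iii)] If $(X,\psi)\in H^2(G)$ and $\psi=0$ on $\partial G$, then
\[
 \mathcal E_G(X,\psi)\ge Q_G(X)+\beta_G(X),\qquad
 \beta_G(X)=-\int_{\partial G}\ip{\nabla_\tau X}{JX}\,ds,
\]
where $\tau$ is the positively oriented unit tangent. Equality holds for
$(\nabla u,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nabla^a=\nabla+B$. The tensor $B$ is parallel, and
\[
 B_{e_1}(X,\psi)=(a\psi e_2,-aX_2),\qquad
 B_{e_2}(X,\psi)=(-a\psi e_1,aX_1).
\]
Hence $[B_{e_1},B_{e_2}](X,\psi)=(a^2JX,0)$. The Levi-Civita curvature is
$-KJ$, which proves (i). The same formulas give
\[
 (\nabla^a)^*\nabla^a(X,0)=(\nabla^*\nabla X+a^2X,\ 2a\curl X).
\]
For $X=\nabla u$ the curl vanishes, and Bochner's formula gives
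$\nabla^*\nabla X=(\mu-K)X$. This proves (ii).

For (iii), expand
\[
 |\nabla^a(X,\psi)|^2=|\nabla X|^2+a^2|X|^2+|\nabla\psi|^2+2a^2\psi^2
 +2a\psi\curl X-2a\ip X{J\nabla\psi}.
\]
Since $\psi=0$ on $\partial G$, the last two terms have the same integral. Also
\[
 |\nabla X|^2+K|X|^2-(\dv X)^2-(\curl X)^2=\dv\bigl(\nabla_XX-(\dv X)X\bigr),
\]
and the integral of the right side is $\beta_G(X)$. Therefore
\begin{align*}
 \mathcal E_G(X,\psi)=\beta_G(X)
 &+\int_G\bigl((\dv X)^2+(\curl X)^2-\mu|X|^2\bigr)\\
 &+\int_G\bigl(|\nabla\psi|^2+2a^2\psi^2+4a\psi\curl X\bigr).
\end{align*}
Extended by zero, $\psi$ lies in $H_0^1(\Omega)$. The last integral is thus at
least
\[
 \int_G\bigl((\lambda+2a^2)\psi^2+4a\psi\curl X\bigr)
 \ge-\frac{4a^2}{\lambda+2a^2}\int_G(\curl X)^2
 =(\alpha-1)\int_G(\curl X)^2 .
\]
Both inequalities are equalities when $\psi=0$ and $\curl X=0$.
\end{proof}

Identify $\Omega$ conformally with $\D$, and let $G_r=\{|z|<r\}$. By
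\eqref{eq:a}, the number $m=\min\{\mu,\ \mu+2a^2-2\kappa\}$ is positive.

\begin{proposition}[Comparison fields on interior disks]\label{prop:fields}
Suppose that $\nabla u=0$ at $z=0$. For each $0<r<1$ there are $C^1$ vector
fields $X_1^r,X_2^r$ on $\overline{G_r}$, with boundary values
$\cos\vartheta\,\nabla u$ and $\sin\vartheta\,\nabla u$, such that
\begin{equation}\label{eq:fields}
 \sum_{j=1}^2Q_{G_r}(X_j^r)
 +m\sum_{j=1}^2\int_{G_r}\Bigl|X_j^r-\frac{rx_j}{|z|^2}\nabla u\Bigr|^2
 \le Q_{G_r}(\nabla u).
\end{equation}
\end{proposition}

\begin{proof}
Trivialize $T\Omega\oplus\R$ by an orthonormal frame, and use the coordinate
$z/r$ on $G_r$. Then $\mathcal E_{G_r}$ is a form of the type considered in
Lemma~\ref{lem:identity}. By Lemma~\ref{lem:connection}(i), its matrix $M$ is
the area density times
\[
 \bigl((\mu+a^2-K)I-i(a^2-K)J\bigr)\oplus0 .
\]
The first block has eigenvalues $\mu$ and $\mu+2a^2-2K$, and both are at least
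$m$. By Lemma~\ref{lem:connection}(ii), Lemma~\ref{lem:identity} applies to
$Z=(\nabla u,0)$. Let $(X_1^r,\psi_1)$ and $(X_2^r,\psi_2)$ be the real and
imaginary parts of $Y$. Then $\psi_j=0$ on $\partial G_r$, and
\[
 \sum_j\mathcal E_{G_r}(X_j^r,\psi_j)
 +m\sum_j\int_{G_r}\Bigl|X_j^r-\frac{rx_j}{|z|^2}\nabla u\Bigr|^2
 \le\mathcal E_{G_r}(\nabla u,0).
\]
For a real function $b$ we have
$\ip{\nabla_\tau(bX)}{J(bX)}=b^2\ip{\nabla_\tau X}{JX}$. Hence
$\beta_{G_r}(X_1^r)+\beta_{G_r}(X_2^r)=\beta_{G_r}(\nabla u)$, and
Lemma~\ref{lem:connection}(iii) gives \eqref{eq:fields}.
\end{proof}

\section{Conformal exhaustion and absence of critical points}
\label{sec:proof}

\subsection{Extension to the boundary}

We must extend the fields $X_j^r$ without differentiating $\nabla u$ near the
boundary. For a complex function $k=k_1+ik_2$, write $k\cdot X=k_1X+k_2JX$. If
$X=f_1\partial_1+f_2\partial_2$ and $f=f_1+if_2$, then
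$(\dv+i\curl)X=2\rho^{-1}\partial_z(\rho f)$. Consequently
\begin{equation}\label{eq:product}
 (\dv+i\curl)(k\cdot X)=k\,(\dv+i\curl)X+2f\,\partial_zk .
\end{equation}

\begin{lemma}[Antiholomorphic multipliers]\label{lem:mult}
Let $k\in C^\infty(\overline\D;\C)$ be antiholomorphic for $|z|>1/2$. Then
$\|k\cdot\nabla u\|_*\le C\|k\|_{C^1(\overline\D)}$. If $k$ is real on
$\partial\D$, then $k\cdot\nabla u\in\mathcal X$.
\end{lemma}

\begin{proof}
The estimate follows from \eqref{eq:product}, whose last term is supported in
$|z|\le1/2$. By truncation, it suffices to check \eqref{eq:tangent} for bounded
$v\in H^1(\Omega)$. The Dirichlet integral is conformally invariant, so
$k_1v\in H^1(\Omega)$. Moreover $k_2v\in H_0^1(\Omega)$, because it is the
$H^1$ limit of the compactly supported functions
$\operatorname{sgn}(k_2)(|k_2|-\varepsilon)_+v$. Hence
\[
 \int_\Omega\ip{\nabla u}{\nabla(k_1v)}=\mu\int_\Omega k_1uv,\qquad
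 \int_\Omega\ip{J\nabla u}{\nabla(k_2v)}=0 .
\]
The sum of these identities is \eqref{eq:tangent} for $k\cdot\nabla u$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:area}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\nabla u(p)=0$, and choose the conformal coordinate with
$z(p)=0$. For $1/2<r\le1$ put
\[
 h_1^r=\frac12\Bigl(\frac{\bar z}r+\frac r{\bar z}\Bigr),\qquad
 h_2^r=\frac i2\Bigl(\frac{\bar z}r-\frac r{\bar z}\Bigr).
\]
These functions are antiholomorphic for $z\ne0$, and they equal
$\cos\vartheta$ and $\sin\vartheta$ on $|z|=r$. For $r<1$, extend the field
$X_j^r$ of Proposition~\ref{prop:fields} by $h_j^r\cdot\nabla u$ outside $G_r$.
The extension, still called $X_j^r$, is locally in $H^1$. By
\eqref{eq:product},
\[
 |Q_{\Omega\setminus G_r}(X_j^r)|
 \le C\int_{\Omega\setminus G_r}(u^2+|\nabla u|^2)\longrightarrow0
 \qquad(r\uparrow1).
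\]
Also $Q_{G_r}(\nabla u)\to Q(\nabla u)=0$. Let $\mathcal R_r\ge0$ denote the
second term on the left of \eqref{eq:fields}. We have shown that
\begin{equation}\label{eq:almost}
 Q(X_1^r)+Q(X_2^r)+\mathcal R_r\le o(1).
\end{equation}

The multipliers $h_j^r$ are not real on $\partial\D$, so a small correction is
needed. Fix a smooth cutoff $\chi$ that vanishes near $0$ and equals $1$ for
$|z|\ge1/2$. Set
\[
 F_j^r=X_j^r+\bigl(\chi(h_j^1-h_j^r)\bigr)\cdot\nabla u .
\]
Lemma~\ref{lem:mult} gives $\|F_j^r-X_j^r\|_*\le C(1-r)$. The field $F_j^r$
differs from the fixed field $(\chi h_j^1)\cdot\nabla u\in\mathcal X$ by a
compactly supported $H^1$ field. Hence $F_j^r\in\mathcal X$, and
Lemma~\ref{lem:hodge} gives
\begin{equation}\label{eq:two}
 Q(F_j^r)\ge c\|\curl F_j^r\|^2,\qquad Q(F_j^r)\ge c\|F_j^r\|_*^2-C,
\end{equation}
with constants independent of $r$. By \eqref{eq:almost},
\[
 \sum_jQ(F_j^r)+\mathcal R_r\le o(1)+C(1-r)\sum_j\|F_j^r\|_* .
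\]
The second inequality in \eqref{eq:two} shows that $\|F_j^r\|_*$ stays bounded
as $r\uparrow1$. The right side therefore tends to zero. The first inequality
in \eqref{eq:two} now gives $\curl F_j^r\to0$ in $L^2$ and $\mathcal R_r\to0$.
The latter means that $F_j^r\to x_j|z|^{-2}\nabla u$ in $L^2_{\rm loc}$. These
limits have zero curl, that is,
\[
 d\bigl(x_j/|z|^2\bigr)\wedge du=0\quad\text{on }\D\setminus\{0\},\qquad j=1,2.
\]
The two functions $x_j/|z|^2$ are local coordinates on $\D\setminus\{0\}$.
Hence $du=0$, which is impossible for a first eigenfunction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:area}]
If $\lambda>(1+\sqrt2)\kappa$, then $\lambda>2\kappa$ and
$(\lambda-\kappa)^2>2\kappa^2$. So \eqref{eq:hyp} holds by \eqref{eq:forms}. If
$\kappa|\Omega|\le7\pi/4$, increase $\kappa$ until equality holds.
Lemma~\ref{lem:caps} then gives $\lambda>2.42\,\kappa>(1+\sqrt2)\kappa$.
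\end{proof}

\section{Interior hot spots below the area of a hemisphere}
\label{sec:examples}

The notation of this section is independent of the preceding ones. Fix
$\mu_0=\nu(\nu+1)$ with $0<\nu<1$. We first deform a hemisphere so that a
solution of $\Delta U+\mu_0U=0$, with one logarithmic sink on the boundary, has
an interior maximum. We then turn this solution into a first eigenfunction by
attaching a small appendage at the sink. Appendages are used to select
eigenfunctions in \cite{Banuelos}. Ours is a room and passage of the classical
kind \cite{CH}, tuned to resonate at $\mu_0$.

\subsection{A deformed hemisphere with one sink}

Use geodesic polar coordinates $(t,\varphi)$ about a point $o\in\Sp$, and let
$q=-o$. For $m\ge0$ the solution of $(\Delta+\mu_0)(f(t)\cos m\varphi)=0$ that
is regular at $t=0$ is the Legendre function
\begin{equation}\label{eq:Pm}
 P_m(t)=\bigl(2\tan\tfrac t2\bigr)^m\,
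 {}_2F_1\bigl(-\nu,\nu+1;1+m;\sin^2\tfrac t2\bigr).
\end{equation}
The hypergeometric factor is $1+O(t^2)$, uniformly in $m$. The function $P=P_0$
is the series \eqref{eq:series} with $\Lambda=\mu_0$, and its coefficients after
the first are negative. Thus $P$ is strictly decreasing, and
$P=1-\mu_0t^2/4+O(t^4)$. Since $\mu_0$ is not an eigenvalue of $\Sp$, the
function $P$ tends to $-\infty$ logarithmically at $q$, and
$\sin t\,P'(t)\to-\gamma/\pi$ for some $\gamma>0$.

\begin{lemma}[An interior maximum]\label{lem:sink}
There are simply connected Lipschitz domains $L\subset\Sp$, contained in
arbitrarily small neighborhoods of the hemisphere $\{|\varphi|<\pi/2\}$ and
equal to it near $q$, with $|L|<2\pi$ and $\mu(L)>\mu_0$, that have the
following property. There is a continuous function $U$ on
$\overline L\setminus\{q\}$ such that $U-P\in H^1(L)\cap L^\infty(L)$,
\[
 \Delta U+\mu_0U=0\ \text{ in }L,\qquad
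 \partial_nU=0\ \text{ on }\partial L\setminus\{q\},
\]
and $U(x_*)>\sup_{\partial L\setminus\{q\}}U>0$ for some $x_*\in L$.
\end{lemma}

\begin{proof}
Let $\eta\in C^\infty[0,\pi]$ be small in $C^1$, constant near $0$, and zero
near $\pi$. Put
\[
 L_\eta=\{0<t<\pi,\ |\varphi|<\tfrac\pi2(1+\eta(t))\},\qquad
 |L_\eta|=2\pi+\pi\int_0^\pi\eta\sin t\,dt .
\]
The map $(t,\varphi)\mapsto(t,(1+\eta)\varphi)$ from the hemisphere $L_0$ onto
$L_\eta$ has bi-Lipschitz constant $1+O(\|\eta\|_{C^1})$. Since $\mu(L_0)=2$,
the number $\mu_0$ lies between $0$ and $\mu(L_\eta)$, at a uniform distance
from both. On each of the two sides of $L_\eta$,
\begin{equation}\label{eq:flux}
 \partial_nP\,ds=-\tfrac\pi2\,\eta'(t)\sin t\,P'(t)\,dt .
\end{equation}
There is therefore a unique $w\in H^1(L_\eta)$ with $\Delta w+\mu_0w=0$ and
$\partial_nw=-\partial_nP$. It is even in $\varphi$. Pulled back to $L_0$, it
depends continuously in $H^1$ on $\eta\in C^1$. The De~Giorgi--Moser estimates
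up to the boundary \cite{Nittka} show that $w$ is continuous on
$\overline{L_\eta}$ and that $\|w\|_\infty\le C\|\eta\|_{C^1}$. Set $U=P+w$.

Suppose that $\eta=\varepsilon$ on $[0,t_0]$, where $t_0$ is small and fixed.
Separation of variables in this sector gives
$U=\sum_{k\ge0}c_kP_{m_k}(t)\cos(m_k\varphi)$, with $m_k=2k/(1+\varepsilon)$.
The Fourier coefficients on $t=t_0$ are bounded. By \eqref{eq:Pm},
\begin{equation}\label{eq:expansion}
 U=c_0\bigl(1-\tfrac14\mu_0t^2\bigr)+c_1t^{m_1}\cos(m_1\varphi)+O(t^3)
 \qquad(t\le t_0/2),
\end{equation}
uniformly for small $\eta$. The coefficients depend continuously on $\eta$, and
$c_0=1+w(o)$.

\emph{The sign of $c_1$.}
First let $\eta=\tau\eta_0$, with $\eta_0\in C_c^\infty(0,\pi)$ fixed. Put
$\Gamma=\Psi(t)\cos2\varphi$, where $\Psi$ is the multiple of $P_2(\pi-t)$ with
$\Psi(t)\sim t^{-2}$ as $t\downarrow0$. This normalization is possible because
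$\mu_0$ is not an eigenvalue of $\Sp$. Apply Green's identity to $w$ and
$\Gamma$ on $L_\eta$, with small disks about $o$ and $q$ removed. In the limit
the arc about $o$ contributes $2\pi c_1$, and the arc about $q$ contributes
zero. Hence
\[
 2\pi c_1=-\int_{\partial L_\eta}(w\,\partial_n\Gamma+\Gamma\,\partial_nP)\,ds .
\]
The integrand vanishes for $t\notin\operatorname{supp}\eta_0$. On the rest of
the boundary, $w$ and $\partial_n\Gamma$ are $O(\tau)$, and
$\Gamma=-\Psi\cos(\pi\eta)$. Using \eqref{eq:flux} and integrating by parts, we
find
\begin{equation}\label{eq:variation}
 c_1=\frac\tau2\int_0^\pi\eta_0N'\,dt+O(\tau^2),\qquad
 N(t)=\Psi(t)\sin t\,P'(t).
\end{equation}

The function $N'$ is not a constant multiple of $\sin t$. Otherwise, since
$N\to0$ at $\pi$, we would have $\sin t\,P'=b(1+\cos t)/\Psi$ for a constant
$b$. By \eqref{eq:Pm}, the right side is an analytic function of $\cos t$ near
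$\cos t=-1$. But the derivative of the left side with respect to $\cos t$ is
$\mu_0P$, which is unbounded there. We can therefore choose $\eta_0$ with
\[
 \int_0^\pi\eta_0\sin t\,dt<0<\int_0^\pi\eta_0N'\,dt .
\]
For small $\tau>0$ this gives both $|L_\eta|<2\pi$ and $c_1>0$.

\emph{Opening a corner at $o$.}
Fix a smooth $\eta_1$ equal to $1$ near $0$ and to $0$ near $\pi$, and take
$\eta=\tau\eta_0+\varepsilon\eta_1$. If $\tau>0$ is small and $\varepsilon>0$
is small in terms of $\tau$, we still have $|L_\eta|<2\pi$ and $c_1>0$. On the
boundary near $o$ we have $\cos(m_1\varphi)=-1$. By \eqref{eq:expansion},
$U\le c_0$ there for $t\le t_1$, with $t_1>0$ independent of $\tau$ and
$\varepsilon$. For $t\ge t_1$,
\[
 U\le P(t_1)+\|w\|_\infty<1-\|w\|_\infty\le c_0,
\]
provided that $\tau$ and $\varepsilon$ are small. So the boundary supremum is
$c_0>0$. On the ray $\varphi=0$, however, \eqref{eq:expansion} gives $U>c_0$
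for small $t>0$, because $c_1>0$ and $m_1<2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Fix $L$ and $U$ from Lemma~\ref{lem:sink}. Near $q$, let $x$ be arclength along
the great circle bounding $L$, and let $y$ be signed distance from that circle,
positive outside $L$. The metric is $\cos^2y\,dx^2+dy^2$, and $q=(0,0)$. For
small $s>0$ put $\omega=\mu_0s^3$ and
\[
 T=\{|x|<\omega/2,\ 0\le y\le s\},\qquad
 R=\{|x|<s/2,\ s<y<2s\},\qquad
 \Omega_s=L\cup T\cup R .
\]
This is a simply connected Lipschitz domain. Let $\mu_s=\mu(\Omega_s)$, and let
$u_s$ be a first eigenfunction of norm one with $\int_Ru_s\le0$.

\begin{lemma}[Resonance of the appendage]\label{lem:room}
As $s\downarrow0$, we have $\mu_s\to\mu_0$ and $\gamma u_s/(\mu_0s)\to U$ in
$L^2(L)$.
\end{lemma}

\begin{proof}
The function equal to $0$ on $L$, to $y/s$ on $T$, and to $1$ on $R$ has energy
at most $\mu_0s^2$ and squared norm $s^2(1+o(1))$. Its integral is $O(s^2)$.
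Thus $\limsup\mu_s\le\mu_0$, and $u_s$ is bounded in $H^1$.

Let $a_0$ and $a_1$ be the averages of $u_s$ over the bottom and top of $T$,
and let $\bar u$ be its average over $R$. Use the trace embedding of $H^1$ into
$L^{12}$, on $L$ and on the rescaled square $R$. It gives
\[
 |a_0|\le C\omega^{-1/12}=o(s^{-1}),\qquad
 |a_1-\bar u|\le C(\omega/s)^{-1/12}=o(s^{-1}).
\]
Poincar\'e's inequality gives $\int_Ru_s^2=s^2\bar u^2+o(1)$. Integrating along
vertical segments in $T$ gives $\int_Tu_s^2\to0$ and
\[
 \int_T|\nabla u_s|^2\ge\cos s\,\frac\omega s\,(a_1-a_0)^2
 =\mu_0\int_Ru_s^2+o(1).
\]
Since $\int_Lu_s=-\int_{T\cup R}u_s=O(s)$, we conclude that
\[
 \mu_s\ge\mu_0\int_Ru_s^2+\mu(L)\int_Lu_s^2-o(1).
\]
The sum of the two integrals tends to one, and $\mu(L)>\mu_0$. Hence
$\mu_s\to\mu_0$ and $s\bar u\to-1$. It follows that
\begin{equation}\label{eq:mass}
 \int_{T\cup R}u_s=-s(1+o(1)).
\end{equation}

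Let $f\in L^2(L)$ with $\|f\|\le1$. Let $v_s$ solve $-\Delta v_s-\mu_sv_s=f$ in
$L$ with Neumann conditions, and let $v_0$ be the corresponding solution for
$\mu_0$. The boundary is smooth near $q$, so $v_s$ is bounded there in
$H^2\subset W^{1,4}\subset C^{0,1/2}$, and $v_s(q)\to v_0(q)$. Both statements
are uniform in $f$. Extend $v_s$ by $v_s(q)$ on $R$, and on $T$ by
\[
 v_s(q)+(1-y/\omega)_+\bigl(v_s(x,-y)-v_s(q)\bigr).
\]
The extension satisfies $\|v_s-v_s(q)\|_{H^1(T)}\le C\omega^{1/2}=O(s^{3/2})$.
Test the equation for $u_s$ with it. By \eqref{eq:mass},
\[
 \int_Lu_sf
 =-\int_T\ip{\nabla u_s}{\nabla v_s}+\mu_s\int_{T\cup R}u_sv_s
 =-\mu_0s\,v_0(q)+o(s),
\]
uniformly in $f$. Green's identity and $\sin t\,P'\to-\gamma/\pi$ give
$\int_LUf=-\gamma v_0(q)$. Taking the supremum over $f$ proves the convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For small $s$, the domain $\Omega_s$ has area less than $2\pi$ and lies in a
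cap of radius $\pi/2+\delta$, if $L$ was chosen close enough to the hemisphere.
Lemma~\ref{lem:caps} gives $\lambda(\Omega_s)>2$, and Lemma~\ref{lem:room}
gives $|\mu_s-\mu_0|<\delta$.

Put $U_s=\gamma u_s/(\mu_0s)$. Choose a small disk $B$ about $q$ such that
$U<0$ on $(\overline B\cap\overline L)\setminus\{q\}$. Away from $q$, both $U_s$
and $U$ satisfy the Neumann condition on $\partial L$. Local estimates up to
the boundary therefore improve the convergence in Lemma~\ref{lem:room} to
uniform convergence on $\overline L\setminus B$.

For small $s$ we thus have $T\cup R\subset B$, $U_s<0$ on
$\partial B\cap\Omega_s$, and $U_s(x_*)>0$. The set $\{U_s>0\}$ is connected by
Courant's theorem, so it does not meet $B$. Consequently
\[
 \max_{\partial\Omega_s}U_s\le\sup_{\partial L\setminus\{q\}}U+o(1)<U_s(x_*)
\]
for all sufficiently small $s$.
\end{proof}

\end{document}
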